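\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cla}{Claim}

\title{Tight bounds on the VC-dimension of $k$-vertex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We determine the VC-dimension of the class of $k$-vertex polytopes in $\R^d$ up to an absolute constant factor. For every $d\ge4$ it is $\Theta(d^2k\log(k/d))$ if $k\ge 2d$ and $\Theta(k^3)$ if $k\le 2d$. This solves a problem of Kupavskii. When $d$ and $k/d$ tend to infinity, our upper and lower bounds differ by a factor of $2+o(1)$.
\end{abstract}

A family $\mathcal F$ of subsets of a set $X$ {\it shatters} a finite set $A\subset X$ if every subset of $A$ has the form $F\cap A$ with $F\in\mathcal F$. The {\it VC-dimension} of $\mathcal F$, introduced by Vapnik and Chervonenkis \cite{VC}, is the supremum of the sizes of shattered sets. It governs the number of examples needed to learn a member of $\mathcal F$, and so one wants to know it for the basic geometric families. Throughout, $[n]=\{1,\ldots,n\}$, logarithms are to the base $2$, and implicit constants are absolute unless a subscript says otherwise.

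Polytopes given by inequalities are well understood. Intersections of $k$ half-spaces in $\R^d$ have VC-dimension $O(dk\log k)$ by a result of Blumer, Ehrenfeucht, Haussler and Warmuth \cite{BEHW}. Csik\'os, Mustafa and Kupavskii \cite{CMK} proved the matching lower bound $\Omega(dk\log k)$ for all $d\ge4$ and $k\ge2$. For $d\le 3$ the VC-dimension is $O(k)$, as was shown by Dobkin and Gunopulos \cite{DG}.

We study polytopes given by their vertices. Let $V(d,k)$ be the VC-dimension of the class of convex polytopes in $\R^d$ with at most $k$ vertices. For $d=2,3$ such a polytope is an intersection of $O(k)$ half-spaces, and $k$ points on a circle are shattered, so $V(d,k)=\Theta(k)$. In high dimensions there may be exponentially many facets, and Long and Warmuth \cite{LW} asked whether $V(d,k)$ has a polynomial bound at all. Kupavskii \cite{Ku} showed that it does.

\begin{thm}[\cite{Ku}]\label{thmku}
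For $d,k\ge3$ we have $V(d,k)\le 8d^2k\log k$.
\end{thm}

He also sketched a construction giving $V(d,k)\ge dk/3$ for $k\ge 2d\ge4$, and posed the problem of closing the gap. We know of no later improvement of either bound. Our main result closes the gap for all $d$ and $k$.

\begin{thm}\label{main}
Let $d\ge4$ and $k\ge1$. Then
$$V(d,k)=\begin{cases}\Theta\big(d^2k\log(k/d)\big)&\text{if } k\ge 2d,\\ \Theta(k^3)&\text{if } k\le 2d.\end{cases}$$
More precisely, $V(d,k)\le d(d+1)k\log(25k/d)$ whenever $k\ge 2d$, and
\begin{equation}\label{half}
V(d,k)\ge\Big(\frac12-o(1)\Big)d^2k\log(k/d)\quad\text{as}\quad\min\{d,k/d\}\to\infty.
\end{equation}
\end{thm}

The definition of $V(d,k)$ allows polytopes of dimension less than $d$. This makes a difference when $k$ is close to $d$, so we also treat the VC-dimension $V^*(d,k)$ of the class of {\it $d$-dimensional} polytopes in $\R^d$ with at most $k$ vertices.

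\begin{thm}\label{full}
For all $k>d\ge4$ we have $V^*(d,k)=\Theta\big(dk\log\binom kd\big)$.
\end{thm}

The new ideas are in the lower bounds. The upper bounds come from the sign pattern argument of \cite{Ku} with a more careful count, and we give them first. A {\it sign pattern} of real polynomials $p_1,\ldots,p_l$ is a vector of the form $(\mathrm{sign}\,p_1(z),\ldots,\mathrm{sign}\,p_l(z))\in\{0,\pm1\}^l$.

\begin{thm}[Oleinik--Petrovskii, Milnor, Thom, Warren; see {\cite[Theorem 6.2.1]{Mat}}]\label{signs}
If $l\ge m\ge2$, then $l$ real polynomials of degree at most $D$ in $m$ variables have at most $(50Dl/m)^m$ sign patterns.
\end{thm}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{full}]
Let $k\ge2d$ and let $A\subset\R^d$ be a shattered set of size $t$. We may assume that $t\ge k$. For $a\in A$, consider the $(d+1)\times(k+1)$ matrix with columns $(1,x^1),\ldots,(1,x^k),(1,a)$. By Carath\'eodory's theorem, $a\in\conv(x^1,\ldots,x^k)$ iff the last column is a nonnegative combination of some linearly independent columns among the first $k$. The signs of the minors of the matrix determine whether this happens: they give the rank of every set of columns and, by Cramer's rule, the signs of the coefficients.

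Each minor is a polynomial of degree at most $d$ in the $dk$ coordinates of $x^1,\ldots,x^k$. There are $N:=\sum_i\binom{d+1}i\binom k{i-1}=\binom{k+d+1}d$ minors that use the last column. The others do not depend on $a$, and there are at most $\binom{k+d+1}{d+1}\le kN$ of them. So the intersection of the polytope with $A$ is determined by the signs of at most $2tN$ polynomials, and Theorem~\ref{signs} gives $2^t\le(100tN/k)^{dk}$. With $u:=t/(dk)$ this reads
\equation\label{equ}
2^u/u\le100dN.
\endequation
Put $\kappa:=k/d\ge2$ and $u_0:=(d+1)\log(25\kappa)$. Since $N\le(e(\kappa+5/4))^d\le(5\kappa)^d$ and $d\ge 4$, we have
$$\frac{2^{u_0}}{u_0}\ge\frac{5^dN}{d+1}\cdot\frac{25\kappa}{\log(25\kappa)}\ge\frac{8\cdot5^dN}{d+1}>100dN.$$
The function $2^u/u$ increases for $u\ge2$. Hence $u<u_0$, as required.

Next, let $k\le2d$. A shattered set lies in a polytope with at most $k$ vertices, so its affine hull $E$ has dimension less than $k$. Fix an affine embedding of $E$ in $\R^{4k}$. For each polytope $P$ with at most $k$ vertices it extends to an embedding of the affine hull of $E\cup P$. Thus $V(d,k)\le V(4k,k)\le V(4k,8k)=O(k^3)$.

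Finally, a $d$-dimensional polytope is the union of the $d$-dimensional simplices spanned by its vertices. For $V^*(d,k)$ we therefore need only the minors of order $d+1$, and the same count gives \eqref{equ} with $N=\binom kd>d$. It follows that $u=O(\log\binom kd)$.
\end{proof}

We turn to the lower bounds. A polytope is described by $dk$ real numbers. We shall store about $\frac d2\log(k/d)$ bits in each of them, so that any one bit can be read by asking whether a certain point lies in the polytope. This is the bit extraction strategy of Bartlett, Maiorov and Meir \cite{BMM} for neural networks, and reading a block of bits at each step is an idea of Bartlett, Harvey, Liaw and Mehrabian \cite{BHLM}. The obstacle here is convexity: a digit of $\theta$ oscillates as $\theta$ varies, whereas a polytope meets a line in an interval. We get around it by testing the point $(\theta,\theta^2)$ instead. Parabolas were used in a related way by Nasz\'odi and Taschuk \cite{NT} to show that the translates of a convex body in $\R^3$ can have infinite VC-dimension. The recursion in Claim~\ref{read} is inspired by constructions of small linear programs with very complicated planar shadows \cite{AZ,BN} and by Yarotsky's approximation of the square function \cite{Ya}.

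We write $e_1,e_2,\ldots$ for the standard basis vectors and $\cone(x_1,\ldots,x_n)$ for the set of nonnegative combinations of $x_1,\ldots,x_n$. We also put $\mu(b):=(1,b,b^2)$. Three simple facts will be used repeatedly.
\begin{itemize}
\item[(a)] If $\mu(b)$ is a nonnegative combination of vectors $\mu(b')$, then every $b'\ne b$ has coefficient zero. To see this, take the scalar product with $(b^2,-2b,1)$.
\item[(b)] As $C\to\infty$, the polytopes $\conv(0,Cx_1,\ldots,Cx_n)$ increase, and their union is $\cone(x_1,\ldots,x_n)$. So, when only finitely many points are tested, a cone with $n$ generators may be replaced by a polytope with at most $n+1$ vertices, also inside a Minkowski sum.
\item[(c)] A polytope $P\subset\R^D$ with $n$ vertices lies in the interior of a polytope that has at most $n+D$ vertices and is arbitrarily close to $P$. Indeed, add the points $x+\epsilon e_1,\ldots,x+\epsilon e_D$ for some $x\in P$, and dilate slightly about an interior point.
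\end{itemize}

We encode a finite set $S$ of positive integers by the number $\theta_S:=\sum_{b\in S}3^b$. The first claim decodes it with a Minkowski sum of small polytopes.

\begin{cla}\label{read}
Let $L,s\ge1$ be integers. There are polytopes $R_1,\ldots,R_L\subset\R^L\times\R\times\R^3$, each of dimension at most $6$ and with at most $(s+1)2^{s+1}$ vertices, such that for all $S\subset[Ls]$ and $b\in[Ls]$
$$\big(\theta_Se_L,\ \theta_S^2,\ \mu(b)\big)\in R_1+\ldots+R_L\quad\Longleftrightarrow\quad b\in S.$$
\end{cla}

\begin{proof}
Put $I_\ell:=[\ell s]\setminus[(\ell-1)s]$ and $e_0:=0$. Let $R_\ell$ be the convex hull of the points
\begin{equation}\label{gen}
\big((\theta_T+z)e_\ell-ze_{\ell-1},\ (\theta_T+z)^2-z^2,\ \nu\big),
\end{equation}
where $T\subset I_\ell$, $0\le z\le\theta_{[(\ell-1)s]}$, and $\nu\in\{0\}\cup\{\mu(b'):b'\in T\}$. At most six coordinates are used. The point \eqref{gen} is an affine function of $z$, so only the two extreme values of $z$ give vertices. This proves the bounds on the dimension and on the number of vertices.

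Fix $S$ and put $z_\ell:=\theta_{S\cap[\ell s]}$, so that $z_0=0$ and $z_L=\theta_S$. Suppose that $b\in S$. In $R_\ell$, take the point with $T=S\cap I_\ell$ and $z=z_{\ell-1}$, where $\nu=\mu(b)$ if $b\in I_\ell$ and $\nu=0$ otherwise. The sum of these points telescopes to $a:=(\theta_Se_L,\theta_S^2,\mu(b))$.

Conversely, suppose that $a\in R_1+\ldots+R_L$. Consider the linear function $\phi(y,h,\nu):=h-2\sum_{\ell}z_\ell y_\ell$. With $\delta:=\theta_T-\theta_{S\cap I_\ell}$, its value at \eqref{gen} is
$$(\theta_T+z-z_\ell)^2-(z-z_{\ell-1})^2+z_{\ell-1}^2-z_\ell^2=\delta\big(\delta+2(z-z_{\ell-1})\big)+z_{\ell-1}^2-z_\ell^2.$$
If $T\ne S\cap I_\ell$, then $|\delta|\ge3^{(\ell-1)s+1}>2\theta_{[(\ell-1)s]}\ge2|z-z_{\ell-1}|$. Thus the value is at least $z_{\ell-1}^2-z_\ell^2$, with equality only if $T=S\cap I_\ell$. These lower bounds add up to $-\theta_S^2=\phi(a)$. Hence only points \eqref{gen} with $T=S\cap I_\ell$ have positive weight in a representation of $a$. The last three coordinates now express $\mu(b)$ as a nonnegative combination of vectors $\mu(b')$ with $b'\in S$, and $b\in S$ by (a).
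\end{proof}

Next we store many numbers $\theta_S$ in the coordinates of $g$ vectors. We make these vectors sum to zero. Then a coordinate $\theta$ of one of them can be recovered from the others and used as the coefficient of that same vector, which produces $\theta^2$. For $w\in\R^p$, let $w^{(i)}$ be the vector of $\R^D$ that has $w$ in the positions $g+(i-1)p+1,\ldots,g+ip$ and zeros elsewhere.

\begin{cla}\label{store}
Let $g\ge2$, $p,L,s\ge1$ and $D\ge2L+12gp$ be integers. There is a polytope $Q\subset\R^D$ with at most $L(s+1)2^{s+1}+15gp$ vertices such that the sets
$$Q+\cone\big(e_1+w_1^{(1)},\ldots,e_g+w_g^{(g)}\big),\qquad w_1,\ldots,w_g\in\R^p,$$
shatter a set of $(g-1)pLs$ points.
\end{cla}

\begin{proof}
The points will be indexed by $[g-1]\times[p]\times[Ls]$. A subset of this product is given by sets $S_{ic}\subset[Ls]$, where $i\in[g-1]$ and $c\in[p]$. For such a subset, let $w_i$ have coordinates $w_{ic}:=\theta_{S_{ic}}$ for $i<g$, and put $w_g:=-(w_1+\ldots+w_{g-1})$.

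Fix an index $(i_0,c_0,b)$. Consider the following system in the unknowns $\lambda_i\ge0$ and $\alpha_i,y_{ic},\xi,\eta\in\R$, where $i\in[g]$ and $c\in[p]$:
\begin{gather}
\lambda_i-\alpha_i=0,\qquad w_{ic}\lambda_i-y_{ic}=0,\label{sys1}\\
|\alpha_i-1|\le\tau^1_i,\quad|\alpha_i-\xi|\le\tau^2_i,\quad\Big|\xi+\sum_{i'\ne i}y_{i'c}\Big|\le\tau^3_{ic},\quad|\eta-y_{ic}|\le\tau^4_{ic},\label{sys2}\\
(\xi e_L,\eta,\mu(b))\in R_1+\ldots+R_L.\label{sys3}
\end{gather}
Here $\tau^1_i=0$ for $i\ne i_0$ and $\tau^2_{i_0}=\tau^3_{i_0c_0}=\tau^4_{i_0c_0}=0$. All the other $\tau$'s are equal to a large constant $C$.

The equations \eqref{sys1} and the constraints with $\tau=0$ have exactly one solution. Indeed, they give in turn
$$\lambda_i=1\ \ (i\ne i_0),\qquad\xi=-\sum_{i\ne i_0}w_{ic_0}=w_{i_0c_0},\qquad\lambda_{i_0}=w_{i_0c_0}\ge0,\qquad\eta=w_{i_0c_0}^2.$$
There are finitely many subsets and indices, so we can fix $C$ such that this solution always satisfies the rest of \eqref{sys2}. By Claim~\ref{read}, the whole system is solvable iff $b\in S_{i_0c_0}$.

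Now rewrite the system as linear equations in nonnegative unknowns. Replace each unrestricted unknown by a difference of two nonnegative ones. Replace each constraint in \eqref{sys2} by two equations with slack variables. Express \eqref{sys3} by $2L+4$ equations, using a weight for each vertex of each $R_\ell$. We get $5(g+gp)+2L+4\le D$ equations, which we list starting with \eqref{sys1} and pad with copies of $0=0$ until there are $D$. Apart from the $\lambda_i$ and the weights, there are $6(g+gp)+4\le14gp$ unknowns.

The column of $\lambda_i$ in the resulting matrix is $e_i+w_i^{(i)}$. The remaining columns depend neither on the subset nor on the index; let $K$ be the cone that they generate. The right-hand side is a point $a(i_0,c_0,b)\in\R^D$ that depends only on the index. We have shown that this point lies in $K+\cone(e_1+w_1^{(1)},\ldots,e_g+w_g^{(g)})$ iff $b\in S_{i_0c_0}$. In particular, different indices give different points. It remains to replace $K$ by a polytope $Q$ using (b).
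\end{proof}

The polytope $Q$ does not depend on the subset to be cut out, so many groups of $g$ vectors can share it. This is a version of the Cayley trick, which realizes a Minkowski sum as a section of a convex hull.

\begin{cla}\label{share}
Let $Q\subset\R^D$ be a polytope with at most $n$ vertices. If the sets $Q+\cone(x_1,\ldots,x_g)$ with $x_i\in\R^D$ shatter a set $A$, then $V\big(D+3,\,n+m(g+1)\big)\ge m|A|$ for every $m\ge1$.
\end{cla}

\begin{proof}
Let $A_1,\ldots,A_m\subset A$. By (b), there are polytopes $\Sigma_j$ with at most $g+1$ vertices such that $(Q+\Sigma_j)\cap A=A_j$. Let $P\subset\R^{D+3}$ be the convex hull of $2Q\times\{0\}$ and all the sets $2\Sigma_j\times\{2\mu(j)\}$. By (a), a convex combination equal to $(a,\mu(j))$ must put weight $1/2$ on $2\Sigma_j\times\{2\mu(j)\}$ and weight $1/2$ on $2Q\times\{0\}$. So $(a,\mu(j))\in P$ iff $a\in Q+\Sigma_j$, and the points $(a,\mu(j))$ with $a\in A$, $j\in[m]$ are shattered.
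\end{proof}

These claims need $d$ to exceed an absolute constant. The remaining dimensions are covered by a separate construction in $\R^4$.

\begin{cla}\label{four}
For all $m,s\ge1$ we have $V(4,\,2m+s2^s)\ge ms$.
\end{cla}

\begin{proof}
Put $N:=s2^s$. Concatenating the indicator vectors of all subsets of $[s]$, we get a set $B\subset[N]$ and shifts $0\le\sigma_S\le N-s$ such that $\{j\in[s]:\sigma_S+j\in B\}=S$ for every $S\subset[s]$. Let $Y$ be the union of the blocks $\{2Ni+j:j\in[s]\}$, $i\in[m]$. We shatter the points $a(y):=\frac12(0,0,y,y^2)$, $y\in Y$.

Given $Y'\subset Y$, put $S_i:=\{j\in[s]:2Ni+j\in Y'\}$ and define $f:Y\to[N]$ by $f(2Ni+j):=\sigma_{S_i}+j$. Then $y\in Y'$ iff $f(y)\in B$. The map $f$ is a translation on each block, and different blocks are at distance at least $N$. Hence $|f(y)-f(w)|\le|y-w|$ for all $y,w\in Y$. Let $P$ be the convex hull of the points
$$u(y):=\big(1,-f(y),y,y^2-f(y)^2\big),\ \ y\in Y,\qquad v(z):=(-1,z,0,z^2),\ \ z\in B.$$
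On each block $u$ is affine, so $P$ has at most $2m+N$ vertices.

If $w\in Y'$, then $a(w)=\frac12\big(u(w)+v(f(w))\big)\in P$. Let $w\in Y\setminus Y'$. The affine function
$$\phi(x):=x_4-2wx_3-2f(w)x_2+\big(w^2/2-f(w)^2\big)x_1+w^2/2$$
vanishes at $a(w)$, while for $y\in Y$ and $z\in B$
$$\phi(u(y))=(y-w)^2-(f(y)-f(w))^2\ge0,\qquad\phi(v(z))=(z-f(w))^2>0.$$
So every point of $P$ at which $\phi$ vanishes has first coordinate $1$, and $a(w)\notin P$.
\end{proof}

\begin{proof}[Proof of the order of magnitude in Theorem \ref{main}]
Note that $V(d,k)$ is positive and nondecreasing in both arguments. Let $k\ge2d$ and $d\ge60$. Apply Claim~\ref{store} with
$$g=2,\qquad p=L=\lfloor d/60\rfloor,\qquad s=\big\lceil\tfrac12\log(k/d)\big\rceil,\qquad D=d-3.$$
The polytope $Q$ has at most $2L4^s+30L\le(8k+30d)/60<k/2$ vertices. Claim~\ref{share} with $m=\lfloor k/6\rfloor$ gives $V(d,k)\ge mL^2s=\Omega(d^2k\log(k/d))$.

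For $k\ge 2d$ and $4\le d<60$ it is enough to show that $V(4,k)=\Omega(k\log k)$, and we may assume that $k\ge16$. This follows from Claim~\ref{four} with $m=\lfloor k/4\rfloor$ and $s=\lfloor\frac12\log k\rfloor$.

If $8\le k\le2d$, then $V(d,k)\ge V(\lfloor k/2\rfloor,k)=\Omega(k^3)$ by the cases above. For $k<8$ there is nothing to prove.
\end{proof}

In Claim~\ref{store} each vector carries data in only $p$ of its $D$ coordinates. To get \eqref{half} we use nearly all of them, by superimposing several copies of the construction at different scales.

\begin{cla}\label{scale}
In the setting of Claim~\ref{store}, suppose that $D=g+Gp$ for an integer $G\ge g$, and let $n$ be the number of vertices of $Q$. There is a polytope $\widetilde Q\subset\R^{D+2}$ with at most $G(n+D)$ vertices such that the sets $\widetilde Q+\cone(x_1,\ldots,x_g)$ with $x_i\in\R^{D+2}$ shatter $(G-g+1)(g-1)pLs$ points.
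\end{cla}

\begin{proof}
Let $A$ be the set from Claim~\ref{store}. For each $A'\subset A$ fix vectors $x_i=e_i+w_i^{(i)}$ that cut out $A'$. The sets $Q+\cone(x_1,\ldots,x_g)$ are closed. So, by (c), there is a polytope $Q'$ with at most $n+D$ vertices that contains $Q$ in its interior and still satisfies $(Q'+\cone(x_1,\ldots,x_g))\cap A=A'$ for every $A'$.

This equality persists if the $x_i$ are replaced by sufficiently close vectors $x_i'$ with the same first $g$ coordinates. Indeed, for $a\in A'$ we have $a-\sum\lambda_ix_i\in Q$ with some $\lambda_i\ge0$, and then $a-\sum\lambda_ix'_i\in Q'$. Conversely, if $a\in A$ and $a-\sum\lambda_ix_i'\in Q'$ with $\lambda_i\ge0$, then the first $g$ coordinates bound the $\lambda_i$ in terms of $A$ and $Q'$. Hence $a$ is as close as we wish to the closed set $Q'+\cone(x_1,\ldots,x_g)$, which forces $a\in A'$.

Let $J:=\{0,\ldots,G-g\}$ and let $\epsilon>0$. For $j\in J$ define an invertible linear map $T_j$ of $\R^D$ by
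$$T_je_i:=\epsilon^{-2ji}e_i\ \ (i\in[g]),\qquad T_jw^{(c)}:=\epsilon^{j^2-2jc}\,w^{(c-j)}\ \ (w\in\R^p,\ c\in[G]),$$
where the superscript $c-j$ is taken modulo $G$. Let $\widetilde Q$ be the convex hull of the sets $T_j^{-1}Q'\times\{(j,j^2)\}$, $j\in J$. We show that the points $(T_j^{-1}a,j,j^2)$ with $a\in A$, $j\in J$ are shattered if $\epsilon$ is small.

Take subsets $A_j\subset A$, $j\in J$, and let $e_i+w_{j,i}^{(i)}$, $i\in[g]$, be the vectors fixed for $A_j$. Put $\tilde x_i:=e_i+\sum_{h\in J}\epsilon^{h^2}w_{h,i}^{(i+h)}$. Then
$$\epsilon^{2ji}\,T_j\tilde x_i=e_i+\sum_{h\in J}\epsilon^{(h-j)^2}w_{h,i}^{(i+h-j)}\ \longrightarrow\ e_i+w_{j,i}^{(i)}\qquad\text{as }\epsilon\to0.$$
By (a), the point $(T_j^{-1}a,j,j^2)$ lies in $\widetilde Q+\cone\big((\tilde x_1,0,0),\ldots,(\tilde x_g,0,0)\big)$ iff $a\in Q'+\cone(T_j\tilde x_1,\ldots,T_j\tilde x_g)$. Multiplying generators by positive numbers does not change a cone, so for small $\epsilon$ this holds iff $a\in A_j$. There are finitely many choices of the subsets, and thus one $\epsilon$ works for all of them.
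\end{proof}

\begin{proof}[Proof of \eqref{half}]
Fix $g\ge13$. Put $\kappa:=k/d$ and
$$G:=g^2,\quad p:=\Big\lfloor\frac{d-g-5}G\Big\rfloor,\quad L:=\Big\lfloor\frac{(G-12g)p}2\Big\rfloor,\quad s:=\lfloor\log\kappa-2\log\log\kappa\rfloor.$$
Then $D:=g+Gp$ satisfies $2L+12gp\le D\le d-5$. The polytope $\widetilde Q$ from Claim~\ref{scale} has $O_g(ds2^s)=O_g(k/\log\kappa)=o(k)$ vertices. We may therefore apply Claim~\ref{share} to it with $m=(1-o(1))k/(g+1)$, and we get
$$V(d,k)\ge(1-o(1))\cdot\frac{g-1}{g+1}\cdot\frac{G-g+1}G\cdot\frac{G-12g}{2G}\cdot d^2k\log\kappa.$$
The product of the three fractions tends to $1/2$ as $g\to\infty$. This completes the proof of Theorem~\ref{main}.
\end{proof}

It remains to prove the lower bound in Theorem~\ref{full}. When $k-d$ is much smaller than $d$, we cannot afford a new vertex for each vertex of $R_\ell$, but we can afford a dimension for each of its facets. The next claim makes this exchange.

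\begin{cla}\label{ineq}
Suppose that $A\subset\R^q$ is shattered by sets of the form
$$\{z\in\R^q:\ Ey\le F(z)\text{ for some }y\in\R^n\},$$
where $E$ is an $M\times n$ matrix and $F:\R^q\to\R^M$ is an affine map. If $d\ge M+q$ and $k\ge d+2n+1$, then $V^*(d,k)\ge|A|$.
\end{cla}

\begin{proof}
Take the system that cuts out a given $A'\subset A$. Add the $q$ inequalities $0\le z_i+C$, with $C$ so large that they hold on $A$, and some copies of $0\le0$. We may then assume that there are exactly $d$ inequalities and that $F$ is injective. The system is solvable iff $F(z)$ lies in the cone generated by $e_1,\ldots,e_d$, the columns of $E$ and their negatives. By (b), there is a $d$-dimensional polytope $P$ with at most $d+2n+1$ vertices such that $P\cap F(A)=F(A')$. Some affine automorphism of $\R^d$ takes $F(z)$ to $(z,0)$ for all $z$. The image of $P$ meets $A\times\{0\}$ in $A'\times\{0\}$.
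\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{full}]
Put $r:=k-d$. By (c), $V^*(d,k)\ge V(d,r)$. If $r\ge2d$, then Theorem~\ref{main} and the inequality $\binom kd\le(ek/d)^d$ give the result. If $2^{-19}d<r<2d$, then $V(d,r)=\Omega(d^3)$, while $dk\log\binom kd\le dk^2\le9d^3$.

Now let $r\le2^{-19}d$. Since $\binom kd\le(ek/r)^r$, we need to shatter $\Omega(d^2r\log(d/r))$ points. Suppose first that $r<17$. By the result of \cite{CMK} quoted above, intersections of $\lfloor d/2\rfloor$ half-spaces in $\R^{\lfloor d/2\rfloor}$ shatter $\Omega(d^2\log d)$ points, and we apply Claim~\ref{ineq} with $n=0$.

For $r\ge17$, put $L:=\lfloor r/17\rfloor$, $p:=\lfloor d/12\rfloor$ and $s:=\lfloor\frac1{19}\log(d/r)\rfloor\ge1$. Let $A\subset\R^{2p+3}$ consist of the points $(e_i,e_j,\mu(b))$ with $i,j\in[p]$ and $b\in[Ls]$. Given sets $S_{ij}\subset[Ls]$, consider the following system with input $z=(\alpha,\beta,\nu)\in\R^p\times\R^p\times\R^3$ and unknowns $\xi,\eta,x_1,\ldots,x_L$:
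\begin{gather*}
\Big|\xi-\sum_j\theta_{S_{ij}}\beta_j\Big|\le C(1-\alpha_i),\qquad\Big|\eta-\sum_j\theta_{S_{ij}}^2\beta_j\Big|\le C(1-\alpha_i)\qquad(i\in[p]),\\
x_1+\ldots+x_L=(\xi e_L,\eta,\nu),\qquad x_\ell\in R_\ell\quad(\ell\in[L]).
\end{gather*}
For large $C$ and $z=(e_i,e_j,\mu(b))$, the first line says exactly that $\xi=\theta_{S_{ij}}$ and $\eta=\theta_{S_{ij}}^2$. By Claim~\ref{read}, the system is then solvable iff $b\in S_{ij}$.

Write $x_\ell$ in coordinates on the affine hull of $R_\ell$. There are at most six of them, and $R_\ell$ has at most $((s+1)2^{s+1})^6\le2^{18s}$ facets. So the system has the form required in Claim~\ref{ineq}, with $2n+1\le12L+5\le r$ and
$$M+q\le4p+2(L+4)+2^{18s}L+2p+3\le\frac d2+2^{19s}L\le d.$$
We conclude that $V^*(d,k)\ge p^2Ls=\Omega(d^2r\log(d/r))$.
\end{proof}

We have not determined the leading constant. By Theorem~\ref{main}, the ratio of $V(d,k)$ to $d^2k\log(k/d)$ lies between $\frac12-o(1)$ and $1+o(1)$ as $d$ and $k/d$ tend to infinity. The upper bound counts all $d$-tuples of vertices, although by the Upper Bound Theorem only about the square root of that number can be facets of one polytope. It would be interesting to decide whether the ratio tends to $\frac12$.

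\end{document}
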